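# The quantum weak energy inequality for Dirac fields by Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster and Verch proved that the energy density of a Dirac field on a globally hyperbolic spacetime, averaged along a timelike curve against the square of a test function, is bounded below on Hadamard states. We give a short proof. We expand the field in a Fourier series in a coordinate box, exchange particles and holes at negative frequencies, and apply the triangle inequality to finite sums. No singular distribution is restricted to the curve, so the microlocal pull-back and positivity theorems used in earlier proofs are not needed. As a complement, we extend the theorem to all nonnegative test functions, answering a question of Fewster and Verch.

## 1. The theorem

Let $(M,\mathbf g)$ be a four-dimensional globally hyperbolic spacetime of signature $(+,-,-,-)$, with a chosen orientation, time orientation and spin structure. Let $\Psi(h)$ be the quantized Dirac or Majorana field of mass $m\ge0$, smeared with a test cospinor $h$. Its Dirac adjoint satisfies $\Psi^+(h^+)=\Psi(h)^*$. As in [1], Fourier transforms and wave-front sets use the convention $\hat v(\xi)=v(e_\xi)$, where $e_\xi(x)=e^{i\xi\cdot x}$.

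We use the anticommutation relations and the two standard properties of Hadamard states [8–10]. These are also the starting point of [1] (see §§2 and 7 there).

**(CAR)** $\Psi(h)^*\Psi(h')+\Psi(h')\Psi(h)^*$ is a multiple of the identity.

**(H1)** If $\omega_0$ is Hadamard, then at every point $(x,\zeta;y,\zeta')$ of the wave-front set of either bidistribution
$$\omega_0\big(\Psi^+(x)\Psi(y)\big),\qquad \omega_0\big(\Psi(x)\Psi^+(y)\big),$$
the first covector $\zeta$ is nonzero, null and future-directed.

**(H2)** If $\omega$ and $\omega_0$ are Hadamard, then $(\omega-\omega_0)\big(\Psi^+(x)\Psi(y)\big)$ is smooth.

Let $z:\mathbb R\to M$ be a smooth timelike curve parametrized by proper time $t$. We may take it to be future-directed. Put $u=\dot z$ and $\gamma_u=u^a\gamma_a$. The classical energy density along $z$ is
$$\frac i2\Big(\psi^+\gamma_u\nabla_u\psi-(\nabla_u\psi)^+\gamma_u\psi\Big).\tag{1}$$

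Fix any Hadamard state $\omega_0$. The normal-ordered energy density $\rho_\omega(t)$ of a Hadamard state $\omega$ is defined by point-splitting [1, §3]. In (1), replace $\psi^+(x)\otimes\psi(y)$ by the smooth kernel in (H2), differentiate, and set $x=y=z(t)$.

**Theorem 1** (Fewster–Verch [1, Theorem 4.1]). *For every real $g\in C_0^\infty(\mathbb R)$,*
$$\inf_{\omega\ \mathrm{Hadamard}}\ \int g(t)^2\rho_\omega(t)\,dt>-\infty .$$

The same then holds for the renormalized energy density, which differs from $\rho_\omega$ by a smooth function independent of $\omega$.

## 2. Earlier proofs, and what is new

The proof in [1] passes to a pure quasifree reference state and splits the average into sixteen terms. Two of these require a trace-class argument and relative form bounds.

Fewster and Mistry [2] found a much shorter argument for inertial curves in Minkowski space. They write the average as an integral over frequencies and use the anticommutation relations to reverse the operator order at negative frequencies. Dawson and Fewster [3] carried this over to curved spacetime, and theirs is the simplest previous proof of Theorem 1 known to me. Smith [4] adapted it to obtain a bound depending only on the local geometry.

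The proofs in [1, 3] restrict the singular two-point functions to the curve. They must therefore show that the restrictions exist, that they are still positive, and that their singularities still point in the right direction.

**The new point is that this restriction can be avoided.** We use a Fourier series in all four coordinates, whose partial sums are ordinary elements of the field algebra. Positivity is applied only to these finite sums. The passage to the curve is made only in the smooth difference $\omega-\omega_0$. Working locally also removes most of the spin geometry.

| Ingredient of the approach in [2, 3] | Replacement here |
|---|---|
| Hörmander's pull-back theorem and its wave-front estimate [7, Theorem 8.2.4] | The triangle inequality |
| Preservation of positivity under pull-back [5, Theorem 2.2], proved using products of distributions and the Hörmander pseudo-topology | $\omega(B^*B)\ge0$ |
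| The convolution identity of [1, Lemma 6.1] | Orthogonality of the functions $e^{int}$ |
| A Fermi–Walker tetrad, extended to a tube and lifted to the spin bundle, and a computation of its spin connection | One chart and one linear matrix ODE |

The reversal of order at negative frequencies is taken from [2, 3], and the idea of removing the connection term by a choice of frame is taken from [3]. Decay in a half-space of coordinate frequencies is used for spacetime averages of the scalar field in [6, §3.2]. Our lower bound (6) is explicit but, unlike that of [3], depends on a chart and a cutoff. We claim no improvement in the constant.

Besides its invariance under changes of coordinates and frames, we need only two basic facts about the wave-front set [7, Lemma 8.1.1 and Proposition 8.1.3]. The earlier proofs use these too.

**(WF)** Multiplication by a smooth function does not enlarge the wave-front set. If $v$ is a compactly supported distribution on $\mathbb R^d$, then $\hat v$ decreases faster than every inverse power on any closed cone that contains no covector of $\mathrm{WF}(v)$.

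Section 3 contains the whole proof of Theorem 1. Section 4 gives the extension to all nonnegative weights.

## 3. Proof of Theorem 1

### Step 1. Coordinates and components

Since $z$ is an immersion, every proper time lies in an open interval $I$ for which there is a chart $x=(t,\mathbf x)\in I\times U$ with $z(t)=(t,0)$. Here $U$ is a ball about $0$ in $\mathbb R^3$. After shrinking the chart and shifting $t$, we may assume that $I\times U\subset(-\pi,\pi)^4$, that $\partial_t$ is future-directed timelike throughout, and that the spinor bundle is trivial over the chart.

Cover $\operatorname{supp}g$ by finitely many such intervals $I_j$. Choose real $\theta_j\in C_0^\infty(I_j)$ with $s=\sum_j\theta_j^2>0$ on $\operatorname{supp}g$. Then $g^2=\sum_j(g\theta_j/\sqrt s)^2$, so it suffices to treat $g\in C_0^\infty(I)$ for one such $I$.

The Hermitian form $\psi^+\gamma_u\psi$ is positive definite, since it equals $\psi^\dagger\psi$ in a rest frame of $u$. By Gram–Schmidt, choose the trivialization so that this form is $\psi^\dagger\psi$ at each point $(t,0)$. Write $\nabla_u=d/dt+\sigma(t)$. The Hermitian part of the matrix $\sigma$ cancels in (1), so we may replace $\sigma$ there by $\alpha=\frac12(\sigma-\sigma^\dagger)$.

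Solve $\dot V=V\alpha$ on $I$, with $V=1$ at one point. Then $V$ is unitary, because $\frac{d}{dt}(VV^\dagger)=V(\alpha+\alpha^\dagger)V^\dagger=0$. Put $\varphi=V(t)\psi$. Since $\dot\varphi=V(\dot\psi+\alpha\psi)$, expression (1) equals
$$\frac i2\sum_{A=1}^4\Big(\overline{\varphi_A}\,\dot\varphi_A-\overline{\dot\varphi_A}\,\varphi_A\Big).\tag{2}$$
The same calculation holds with different spinors in the two slots. It is thus an identity between the coefficients of (1) and (2), and applies to any smooth kernel.

Write $\varphi_A=w_A(\psi)$, where the $w_A$ are smooth cospinor fields on the chart. The corresponding components of the quantum field are
$$\Phi_A(F)=\Psi\big(|\det\mathbf g|^{-1/2}Fw_A\big),\qquad F\in C_0^\infty(I\times U).$$
Let $\omega$ be Hadamard and put $\Delta=\omega-\omega_0$. By (H2) there are smooth functions $K_A$ with
$$\Delta\big(\Phi_A(F)^*\Phi_A(F')\big)=\iint\overline{F(x)}\,K_A(x,y)\,F'(y)\,d^4x\,d^4y .$$
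By (2), $\rho_\omega=\sum_A\rho_A$, where
$$\rho_A(t)=\frac i2\big(\partial_{y^0}-\partial_{x^0}\big)K_A(x,y)\Big|_{x=y=(t,0)}.\tag{3}$$
We bound each of the four terms separately and drop the index $A$.

### Step 2. Fourier series

Fix a real $\chi\in C_0^\infty(U)$ with $\chi(0)=1$, and put $G(t,\mathbf x)=g(t)\chi(\mathbf x)$. For $\xi=(n,k)\in\mathbb Z\times\mathbb Z^3$ define
$$a_\xi=(2\pi)^{-4}\,\Phi(Ge_\xi),\qquad e_\xi(x)=e^{i(nt+k\cdot\mathbf x)}.$$
The function $G(x)G(y)K(x,y)$ is smooth and compactly supported in $(-\pi,\pi)^8$. Its Fourier series is
$$G(x)G(y)K(x,y)=\sum_{\xi,\xi'\in\mathbb Z^4}\Delta(a_\xi^*a_{\xi'})\,e^{i\xi\cdot x-i\xi'\cdot y}.$$
The coefficients decrease rapidly, so we may differentiate and integrate term by term.

Apply the operation in (3) to both sides. On the left, the two terms containing $\dot g$ cancel, leaving $g^2\rho$. On the right, the exponential becomes $\frac12(n+n')e^{i(n-n')t}$. Integrating over $-\pi<t<\pi$ gives the absolutely convergent sum
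$$\int g^2\rho\,dt=2\pi\sum_{n\in\mathbb Z}n\sum_{k,k'\in\mathbb Z^3}\Delta(a_{n,k}^*a_{n,k'}).\tag{4}$$

### Step 3. Positivity

Define
$$b_{n,k}=\begin{cases}a_{n,k},&n\ge0,\\ a_{n,k}^*,&n<0,\end{cases}\qquad\qquad B_{n,R}=\sum_{|k|\le R}b_{n,k}.$$
Since $\Delta(1)=0$, (CAR) gives $\Delta(a_{n,k}^*a_{n,k'})=-\Delta(a_{n,k'}a_{n,k}^*)$. Using this for $n<0$ turns (4) into
$$\int g^2\rho\,dt=2\pi\lim_{R\to\infty}\sum_{|n|\le R}|n|\,\Delta(B_{n,R}^*B_{n,R}).\tag{5}$$

As $\omega_0$ is a state, $\|X\|_0=\omega_0(X^*X)^{1/2}$ is a seminorm on the field algebra. Positivity of $\omega$ and the triangle inequality give
$$\Delta(B_{n,R}^*B_{n,R})\ \ge\ -\|B_{n,R}\|_0^2\ \ge\ -\Big(\sum_{|k|\le R}\|b_{n,k}\|_0\Big)^2 .$$
Hence
$$\boxed{\ \int g^2\rho\,dt\ \ge\ -2\pi\sum_{n\in\mathbb Z}|n|\Big(\sum_{k\in\mathbb Z^3}\|b_{n,k}\|_0\Big)^2\ }\tag{6}$$
The right side does not depend on $\omega$. It remains to see that it is finite.

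### Step 4. Finiteness

Define compactly supported distributions $v_\pm$ on $\mathbb R^4\times\mathbb R^4$ by
$$v_+(F\otimes F')=\omega_0\big(\Phi(G\overline F)^*\,\Phi(GF')\big),\qquad v_-(F\otimes F')=\omega_0\big(\Phi(GF)\,\Phi(G\overline{F'})^*\big).$$
These are components of the two bidistributions in (H1), multiplied by smooth cutoffs. A nonzero future-directed null covector $\zeta$ has $\zeta_0=\zeta(\partial_t)>0$. By (H1) and (WF), both $\hat v_\pm$ therefore decrease rapidly on the closed half-space $\{(\zeta,\zeta'):\zeta_0\le0\}$.

For $\xi=(n,k)$ we have
$$(2\pi)^8\,\|b_\xi\|_0^2=\begin{cases}\hat v_+(-\xi,\xi),&n\ge0,\\ \hat v_-(\xi,-\xi),&n<0.\end{cases}$$
In both cases the argument lies in that half-space. Thus $\|b_\xi\|_0\le C_N(1+|\xi|)^{-N}$ on $\mathbb Z^4$ for every $N$, and the series in (6) converges. Summing over the four components proves Theorem 1. $\blacksquare$

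## 4. Complement: arbitrary nonnegative weights

Not every nonnegative test function is the square of a smooth function. Fewster and Verch ask whether their restriction to squares is only a technical limitation [1, Remark (ii) after Theorem 4.1]. In two-dimensional conformal field theory, all nonnegative test functions are known to be admissible [12]. I have not found the corresponding statement for the present setting in the literature.

**Theorem 2.** *For every nonnegative $f\in C_0^\infty(\mathbb R)$,*
$$\inf_{\omega\ \mathrm{Hadamard}}\ \int f(t)\rho_\omega(t)\,dt>-\infty .$$

The proof uses one further published result.

**Bony's theorem** [11, Théorème 1]. *For each integer $r\ge1$, every nonnegative $C^{2r}$ function on an open interval is a sum of two squares of real $C^r$ functions.*

*Proof of Theorem 2.* By a partition of unity, assume that $f$ is supported in an interval $I$ as in Step 1. Choose a compact interval $J\subset I$ containing $\operatorname{supp}f$ in its interior. Let $E$ be the Fréchet space of real smooth functions supported in $J$. Keep the chart, the frame and $\chi$ fixed.

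For each component $A$, the element $b_{n,k}$ depends real-linearly on $g\in E$. The seminorm $g\mapsto\|b_{n,k}\|_0$ is continuous, because the two-point functions of $\omega_0$ are distributions. Consequently
$$S_A(g)=\Big[\sum_n|n|\Big(\sum_k\|b_{n,k}\|_0\Big)^2\Big]^{1/2}$$
is a supremum of continuous seminorms, namely its finite truncations. It is finite everywhere by Step 4, so it is continuous by the uniform boundedness principle.

By (6), there are therefore $r\ge1$ and $C<\infty$ such that
$$\int g^2\rho_\omega\,dt\ \ge\ -C\,\|g\|_{C^r}^2\tag{7}$$
for all $g\in E$ and all Hadamard $\omega$. Each $\rho_\omega$ is continuous, so mollification extends (7), with the same $C$, to all real $C^r$ functions supported in the interior of $J$.

By Bony's theorem, $f=g_1^2+g_2^2$ with real $g_1,g_2\in C^r(\mathbb R)$. Both vanish wherever $f$ does, so (7) applies to them. Hence
$$\int f\rho_\omega\,dt\ \ge\ -C\big(\|g_1\|_{C^r}^2+\|g_2\|_{C^r}^2\big)$$
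for every Hadamard state $\omega$. $\blacksquare$
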